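\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\AD}{\mathsf{ADAPT}}
\newcommand{\NA}{\mathsf{NONADAPT}}
\newcommand{\Sam}{\mathsf{Sam}}
\newcommand{\eps}{\varepsilon}

\title{The Adaptivity Gap of Risky Stochastic Knapsack\\ Is Three for Small Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In risky stochastic knapsack, also called blackjack knapsack, items with independent random sizes are inserted one at a time, and an overflow destroys all the value collected. The adaptivity gap measures how much a policy that observes sizes can gain over the best fixed set. The best published bounds on this gap are $2$ and $8.47$.

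Starting from a potential function that bounds every adaptive policy, we prove the following: (1) as the mean truncated item sizes tend to zero, the gap tends to exactly $3$; (2) the same constant is exact for all fractionally subadditive (XOS) valuations, but is exceeded by subadditive ones; and (3) for arbitrary sizes and additive values, a set found in polynomial time is a $3.89$-approximation to the best adaptive policy. For arbitrary sizes we do not determine the exact gap, which we place between $3$ and $3.89$.
\end{abstract}

\section{Introduction}

The stochastic knapsack problem of Dean, Goemans and Vondr\'ak \cite{DGV} is a basic model of decision-making under uncertain resource consumption. Each item has a known value and a random size, which is revealed only when the item is inserted. An adaptive policy may use the sizes seen so far to choose the next item, while a non-adaptive policy fixes its choices in advance. The worst-case ratio between their optimal values is the \emph{adaptivity gap}. Dean et al.\ bounded it by $4$ in general, and by a quantity tending to $2$ when every item is small in expectation.

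In their model an overflow costs only the item that causes it. In many applications it costs everything: a batch of jobs that misses its deadline is not paid for, and an overloaded shipment is refused as a whole. This \emph{risky} version was studied by Levin and Vainer \cite{LV} and by Fu, Li and Xu \cite{FLX}. Here a policy must also decide when to stop, and a non-adaptive policy is simply a set of items. Barak and Talgam-Cohen \cite{BT} recently showed that the gap lies between $2$ and $8.47$. Its value has remained open, even for small items.

\xhdr{Our Results}
We determine the gap for small items. If each item has mean truncated size at most $\eps$, the worst-case gap is between $3-2\eps$ and $3/(1-2\eps)$ (Theorem~\ref{thm:small} and Proposition~\ref{prop:tight}). The lower bound uses unit values. The upper bound holds for every XOS valuation, so it covers monotone submodular values and, in particular, any nondecreasing concave utility of the total value that vanishes at zero. It does not extend to subadditive valuations (Proposition~\ref{prop:subadd}).

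The proof compares both kinds of policy with one function, which is exponential up to total mean size $1$ and linear afterwards. The optimal fixed set gives a pointwise bound, in terms of this function, on the value of every set. A supermartingale then bounds its expectation under any adaptive policy.

For arbitrary sizes and additive values, we give a polynomial-time non-adaptive $3.89$-approximation (Theorem~\ref{thm:general}). This improves the gap bound $8.47$. It also improves the factors $8$ of \cite{FLX} and $6.44$ of \cite{BT}, both of which use adaptive policies. For XOS valuations and arbitrary sizes we obtain a gap below $4.34$. These bounds fall short of an exact answer for large items, where our lower bound is $3$.

\xhdr{Additional Related Work}
Mean truncated sizes, greedy ordering by density, and the use of a martingale to bound adaptive policies all come from \cite{DGV}. Our potential refines their martingale by also tracking how much is at stake. Our hard instance uses sizes of the noisy Bernoulli kind studied in \cite{BT}. For the non-risky problem, better adaptive algorithms are given in \cite{BGK,Ma}.

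Our one external tool is an inequality conjectured by Samuels \cite{Sam} and recently proved by Ling \cite{Ling}; see Han and Nie \cite{HN} for a statement and a refinement. The related conjecture of Feige \cite{Feige} was addressed in \cite{FHWYZZ,NW}. Paulin \cite{Paulin} showed that Samuels' inequality implies Feige's, and our Lemma~\ref{lem:fit} is a calculation of the same type.

\section{Preliminary}

We first describe the model and then state the probability inequality that we use.

\xhdr{Risky stochastic knapsack}
There are finitely many items, with independent nonnegative sizes $s_i$ drawn from known distributions. The capacity is $1$. For any quantity $a_i$ attached to items, write $a(S)=\sum_{i\in S}a_i$. A policy inserts distinct items one at a time, observes their sizes, and may stop at any point. If it inserts the set $S$, its payoff is $f(S)\,\one\{s(S)\le1\}$, where $f$ is a known valuation. Let $\AD$ be the optimal expected payoff, and let
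\[
\NA=\max_T\ f(T)\Pr[s(T)\le1].
\]
The adaptivity gap of an instance is $\AD/\NA$.

\begin{definition}[Valuations]
A valuation is a monotone set function with $f(\emptyset)=0$. It is \emph{additive} if $f(S)=v(S)$ for weights $v_i\ge0$. It is \emph{XOS} if every set $S$ has \emph{supporting weights} $(v_i)_{i\in S}$, meaning nonnegative weights with $v(S)=f(S)$ and $v(T)\le f(T)$ for all $T\subseteq S$.
\end{definition}

\begin{definition}[Small Items]
Let $\mu_i=\E[\min\{s_i,1\}]$. An instance is \emph{$\eps$-small} if $\mu_i\le\eps$ for every $i$.
\end{definition}

\xhdr{Loads}
We discard items with $\Pr[s_i\le1]=0$, since they never help. For the others, define
\[
\kappa_i=-\ln\Pr[s_i\le1],\qquad m_i=\E[s_i\mid s_i\le1].
\]
The \emph{load} of item $i$ is
\[
\ell_i=m_i+\chi(\kappa_i),\qquad\text{where}\qquad
\chi(\kappa)=\begin{cases}\kappa,&\kappa\le1,\\ e^{\kappa-1},&\kappa\ge1.\end{cases}
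\]
Since $\mu_i=e^{-\kappa_i}m_i+1-e^{-\kappa_i}$ and $\chi(\kappa)\ge\kappa$, we have $\mu_i\le\ell_i$.

\xhdr{Samuels' inequality}
For a list $0\le a_1\le\dots\le a_k$ with sum less than $1$, put
\[
\Sam(a)=\min_{0\le j<k}\ \prod_{i=j+1}^k\Big(1-\frac{a_i}{1-a_1-\dots-a_j}\Big).
\]
An unsorted list is sorted first. We set $\Sam(a)=0$ if the sum is at least $1$, and $\Sam(a)=1$ for the empty list.

\begin{theorem}[Samuels' Inequality; Ling \cite{Ling}, see {\cite[Theorem 1.1]{HN}}]\label{thm:samuels}
If $Y_1,\dots,Y_k$ are independent nonnegative random variables with means $a_1,\dots,a_k$, then $\Pr[Y_1+\dots+Y_k<1]\ge\Sam(a)$.
\end{theorem}

We apply it in two ways. Truncating each size at $1$ gives
\begin{equation}\label{eq:trunc}
\Pr[s(T)\le1]\ge\Sam\big((\mu_i)_{i\in T}\big).
\end{equation}
Conditioning on $s_i\le1$ for all $i\in T$, which preserves independence, gives
\begin{equation}\label{eq:cond}
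\Pr[s(T)\le1]\ge e^{-\kappa(T)}\,\Sam\big((m_i)_{i\in T}\big).
\end{equation}

\section{Warm-up: Bounding Adaptive and Fixed Policies}\label{sec:warm}

We begin with a bound on adaptive policies that holds for all item sizes. Define
\[
\varphi(x)=\begin{cases}e^{x-1},&0\le x\le1,\\ x,&x\ge1,\end{cases}
\qquad
\psi(x)=\begin{cases}(2-x)e^{x-1},&0\le x\le1,\\ 1,&x\ge1.\end{cases}
\]
Both functions are continuously differentiable and nondecreasing. Moreover, $\varphi$ is convex, $\varphi(x)\ge x$, and
\begin{equation}\label{eq:ode}
\varphi'+\psi'=\psi\le1,\qquad \varphi'\le\varphi,\qquad \psi'\le\psi.
\end{equation}

\begin{proposition}[Adaptive Bound]\label{prop:adaptive}
Let $S$ be the random set inserted by any policy. For every $x_0\ge0$,
\[
\E\big[\varphi(x_0+\ell(S))\,\one\{s(S)\le1\}\big]\le\varphi(x_0)+\psi(x_0).
\]
For $x_0=0$ the right side equals $3/e$.
\end{proposition}

The two functions have a simple interpretation. Suppose a policy holds value $x$ and has no capacity left. It can still gamble on items that usually have size zero, and $\varphi(x)=\max_{y\ge0}(x+y)e^{-y}$ is the value of doing so. Each unit of remaining capacity is worth a further $\psi(x)$.

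\begin{proof}[Proof of Proposition~\ref{prop:adaptive}]
For $x\ge0$ and $c\in[0,1]$, let
\[
U(x,c)=\varphi(x)+c\,\psi(x),\qquad \lambda(x,c)=\min\{\psi(x),U(x,c)\}.
\]
By \eqref{eq:ode}, $\partial_xU\le\lambda$. Also, $\lambda$ is nondecreasing in $x$. We claim that every item $i$ satisfies
\begin{equation}\label{eq:step}
\E\big[U(x+\ell_i,c-s_i)\,\one\{s_i\le c\}\big]\le U(x,c).
\end{equation}
Put $z=x+\ell_i$. For every $s\in[0,1]$,
\[
U(z,c-s)\,\one\{s\le c\}\le U(z,c)-s\,\lambda(z,c).
\]
For $s\le c$ this follows from $\lambda\le\psi$, and for $s>c$ it follows from $\lambda\le U$. Thus the left side of \eqref{eq:step} is at most
\[
e^{-\kappa_i}\big(U(z,c)-m_i\lambda(z,c)\big)
\overset{(a)}{\le}e^{-\kappa_i}U(z-m_i,c)
=e^{-\kappa_i}U\big(x+\chi(\kappa_i),c\big),
\]
where (a) integrates $\partial_xU\le\lambda(z,c)$ over $[z-m_i,z]$.

If $\kappa_i\le1$, the last expression is at most $U(x,c)$ because $\partial_xU\le U$. If $\kappa_i\ge1$, it equals
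\[
e^{-\kappa_i}\big(x+e^{\kappa_i-1}+c\big)\le\frac{x+1+c}{e}\le U(x,c),
\]
since $\varphi(x)\ge(1+x)/e$ and $\psi(x)\ge2/e$. This proves \eqref{eq:step}.

Let $S_t$ be the set inserted after $t$ steps. The size of the next item is independent of the history. Hence, by \eqref{eq:step},
\[
U\big(x_0+\ell(S_t),\,1-s(S_t)\big)\,\one\{s(S_t)\le1\}
\]
is a supermartingale starting at $U(x_0,1)$. The number of steps is bounded and $U\ge\varphi$, so optional stopping finishes the proof.
\end{proof}

\begin{corollary}\label{cor:linear}
Suppose that $X,\rho\ge0$ and $f(S)\le X+\rho\,\ell(S)$ for every $S$. Then $\AD\le X+3\rho/e$. If $\rho>0$, we also have $\AD\le\rho\,(\varphi+\psi)(X/\rho)$.
\end{corollary}

\begin{proof}
The case $\rho=0$ is immediate. Otherwise $f(S)\le\rho\,\varphi(X/\rho+\ell(S))$, and Proposition~\ref{prop:adaptive} gives the second bound. The first follows because $(\varphi+\psi)'\le1$.
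\end{proof}

For fixed sets, we use the following estimates of Samuels' expression. Their proof is in Appendix~\ref{apx:warm}.

\begin{lemma}[Fitting a Fixed Set]\label{lem:fit}
Let $a$ be a list with entries in $[0,M]$, where $0<M<1$, and with sum $m<1$. Then:
\begin{enumerate}
\item[(i)] $\Sam(a)\ge1-m$;
\item[(ii)] $\Sam(a)\ge\min\big\{(1-M)^{m/M},\ \frac{1-m}{1-m+M}\big\}$;
\item[(iii)] if $m\le1-M$, then $\Sam(a)\ge(1-M)^{m/M}$.
\end{enumerate}
\end{lemma}

\section{Achieving a Gap of 3 for Small Items}\label{sec:small}

In this section we determine the gap in the small-item limit.

\begin{theorem}\label{thm:small}
Let $0<\eps<1/2$. Every $\eps$-small instance with an XOS valuation satisfies
\[
\AD\le\frac{3}{1-2\eps}\,\NA.
\]
For additive values, the following set achieves this guarantee: sort the items by decreasing $v_i/\mu_i$, and take the longest prefix $T$ with $\mu(T)\le1-\eps$.
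\end{theorem}

Here and below, items with zero denominator come first in a density order. The constant $3$ cannot be improved, even when all items have the same value.

\begin{proposition}[Tightness of Theorem~\ref{thm:small}]\label{prop:tight}
For every $0<\eps<1/2$, there is an $\eps$-small instance with $f(S)=|S|$ and $\AD\ge(3-2\eps)\,\NA$.
\end{proposition}

The assumption on the valuation is also needed.

\begin{proposition}\label{prop:subadd}
For every $\eps>0$, there is an $\eps$-small instance with a subadditive valuation and $\AD>3.007\cdot\NA$.
\end{proposition}

Both propositions are proved in Appendix~\ref{apx:small}.

\begin{remark}
In the hard instance, a rare large size fills the knapsack exactly. An adaptive policy sees this happen and switches to items that usually take no space. A fixed set cannot switch, and the next tiny positive size makes it overflow.
\end{remark}

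\subsection{Proof of Theorem~\ref{thm:small}}

Suppose $\mu(T)\le1-\eps$. By \eqref{eq:trunc}, Lemma~\ref{lem:fit}(iii), and $-\ln(1-\eps)\le\eps/(1-\eps)$,
\begin{equation}\label{eq:smallfit}
\Pr[s(T)\le1]\ge\exp\Big(-\frac{\mu(T)}{1-\eps}\Big)\ge\frac1e.
\end{equation}
This lets us bound the value of every set, including sets that are very unlikely to fit.

\begin{lemma}[Bounding Values via $\NA$]\label{lem:pointwise}
For every set $S$,
\[
f(S)\le\frac{e\cdot\NA}{1-2\eps}\ \varphi(\mu(S)).
\]
\end{lemma}

\begin{proof}
First suppose $\mu(S)\le1-\eps$. Then $\mu(S)/(1-\eps)\le\mu(S)+\eps$, so \eqref{eq:smallfit} gives
\[
f(S)\le\NA\cdot e^{\mu(S)+\eps}=e^{\eps}\cdot e\cdot\NA\cdot\varphi(\mu(S)).
\]
The claim follows from $e^\eps\le1/(1-2\eps)$.

Now suppose $\mu(S)>1-\eps$. Take supporting weights $v$ for $S$, and sort $S$ by decreasing $v_i/\mu_i$. Let $T$ be the longest prefix with $\mu(T)\le1-\eps$. Then $\mu(T)>1-2\eps$, and
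\[
e\cdot\NA\overset{(a)}{\ge}f(T)\ge v(T)\overset{(b)}{\ge}\frac{\mu(T)}{\mu(S)}\,f(S)\ge\frac{1-2\eps}{\mu(S)}\,f(S).
\]
Inequality (a) is \eqref{eq:smallfit}, and (b) holds because $T$ is a prefix of the density order. Finally, $\mu(S)\le\varphi(\mu(S))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $S$ be the set inserted by an adaptive policy. Since $\mu(S)\le\ell(S)$, Lemma~\ref{lem:pointwise} and Proposition~\ref{prop:adaptive} give
\[
\E\big[f(S)\,\one\{s(S)\le1\}\big]\le\frac{e\cdot\NA}{1-2\eps}\cdot\frac3e.
\]

For additive values, let $T$ be the prefix in the statement. By \eqref{eq:smallfit}, its expected payoff is at least $v(T)/e$. If $T$ contains every item, then $\AD\le v(T)$ and we are done.

Otherwise, let $\rho$ be the density of the next item, and let $X=v(T)-\rho\,\mu(T)=\sum_i(v_i-\rho\mu_i)^+$. Every set satisfies $v(S)\le X+\rho\,\ell(S)$. Since $1-2\eps<\mu(T)<1$, Corollary~\ref{cor:linear} yields
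\[
\AD\le X+\frac{3\rho}{e}\le\frac3e\cdot\frac{X+\rho\,\mu(T)}{\mu(T)}\le\frac{3}{1-2\eps}\cdot\frac{v(T)}e.\qedhere
\]
\end{proof}

\section{Achieving a Gap of 3.89 for Arbitrary Items}\label{sec:general}

We now drop the assumption on sizes. For additive values, discard items of value zero and sort the rest by decreasing $v_i/\ell_i$. Assign a \emph{certificate} to each of the following candidate sets:
\begin{itemize}
\item a singleton $\{i\}$ has certificate $v_ie^{-\kappa_i}$;
\item a prefix $T$ of the order has certificate $v(T)\,e^{-\kappa(T)}\,\Sam((m_i)_{i\in T})$.
\end{itemize}
The algorithm returns a candidate with the largest certificate, which we denote by $B$. By \eqref{eq:cond}, the returned set has expected payoff at least $B$. Given the numbers $v_i,m_i,\kappa_i$, the algorithm uses polynomially many arithmetic operations and evaluations of the exponential function.

\begin{theorem}\label{thm:general}
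For additive values and arbitrary sizes, $\AD\le3.89\,B\le3.89\cdot\NA$. For XOS valuations and arbitrary sizes, $\AD\le3e^{1/e}\,\NA\le4.34\cdot\NA$.
\end{theorem}

The proof finds a price per unit of load at which the items have little total surplus.

\begin{lemma}[Pricing the Load]\label{lem:price}
Scale the additive values so that $B=1$, and let $X(\rho)=\sum_i(v_i-\rho\ell_i)^+$. Then either $X(e)\le1$, or there is a $\rho\ge e$ with $X(\rho)+\rho\le3.52$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:price}}

The singleton certificates give $v_i\le e^{\kappa_i}$. Call an item \emph{dense} if $v_i>e\,\ell_i$. The dense items form a prefix $D$.

If $\kappa_i\ge1$, then $e\,\ell_i\ge e^{\kappa_i}\ge v_i$. So every dense item has $\kappa_i<1$ and $\ell_i=m_i+\kappa_i$. We repeatedly use the fact that $e^k-ek$ decreases from $1$ to $0$ on $[0,1]$.

\xhdr{Case 1: $v(D)\le2$}
Here $X(e)=v(D)-e\,\ell(D)$. If $\ell(D)\ge1/2$, then $X(e)\le2-e/2<1$. If $\ell(D)<1/2$, the certificate of $D$ and Lemma~\ref{lem:fit}(i) give
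\[
1\ge v(D)\,(1-\kappa(D))(1-m(D))\ge v(D)\,(1-\ell(D)).
\]
Hence $v(D)\le1+2\ell(D)$, and again $X(e)\le1$.

\xhdr{Case 2: $v(D)>2$}
Let $T\subseteq D$ be the shortest prefix with $v(T)>2$, and let $j$ be its last item. Write
\[
W=v(T),\qquad m=m(T),\qquad \kappa=\kappa(T),\qquad \rho=\min\{v_j/\ell_j,\ 3.6\}.
\]
Then $e<\rho\le3.6$, $\kappa\ge\kappa_j$, and $2<W\le2+e^{\kappa_j}$. Every $i\in T$ has $v_i\ge\rho\ell_i$, so
\[
\rho m_i\le e^{\kappa_i}-e\kappa_i\le1.
\]
Thus Lemma~\ref{lem:fit} applies to $(m_i)_{i\in T}$ with $M=1/\rho$ whenever $m<1$. We will show that
\begin{equation}\label{eq:F}
F:=W-\rho\kappa+\rho(1-m)\le3.52.
\end{equation}
This suffices. Indeed, $F=\rho+\sum_{i\in T}(v_i-\rho\ell_i)\ge\rho$, so \eqref{eq:F} forces $\rho<3.6$. Then $\rho=v_j/\ell_j$ and $F=X(\rho)+\rho$.

Put $d=\rho(1-m)$. If $d\le1/2$, then
\[
F\le2+e^{\kappa_j}-e\kappa_j+\tfrac12\le3.5.
\]
So assume $d>1/2$, which implies $m<1$. By Lemma~\ref{lem:fit}(ii) and (iii), one of the next two subcases holds.

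\xhdr{Case 2a: $d<1$ and $\Sam((m_i)_{i\in T})\ge d/(1+d)$}
The certificate of $T$ gives $W\le e^{\kappa}(1+1/d)$. If $\kappa\le\ln(2d)$, convexity in $\kappa$ yields
\[
W-e\kappa\le e^\kappa(1+1/d)-e\kappa\le\max\{1+1/d,\ \ 2+2d-e\ln(2d)\}.
\]
If $\kappa\ge\ln(2d)$, then $W-e\kappa\le2+e^{\min\{\kappa,1\}}-e\kappa$. This expression is nonincreasing in $\kappa$, so it is at most $2+2d-e\ln(2d)$. In both situations,
\[
F\le W-e\kappa+d\le\max\{1+1/d+d,\ \ 2+3d-e\ln(2d)\}.
\]
Both terms are convex in $d\in[1/2,1]$. At $d=1/2$ both equal $3.5$, and at $d=1$ both are below $3.2$. Hence $F\le3.5$.

\xhdr{Case 2b: $\Sam((m_i)_{i\in T})\ge(1-1/\rho)^{\rho m}$}
Let $t=-\ln(1-1/\rho)$ and $L=1/t$. Since $\rho\ge e$, we have $t<0.4587$ and $L>2.18$. Also,
\[
\rho-L=\frac1{1-e^{-t}}-\frac1t=\frac12+\frac12\Big(\coth\frac t2-\frac2t\Big).
\]
The standard bounds $1/y\le\coth y\le1/y+y/3$ show that $1/2\le\rho-L\le1/2+t/12<0.54$.

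The certificate of $T$ gives $\rho m\ge L(\ln W-\kappa)$. Substituting this and using $\kappa\ge\kappa_j$, we obtain
\[
F\le W+(\rho-L)(1-\kappa_j)-L(\ln W-1).
\]
The right side is convex in $W$, so it is enough to check $W=2$ and $W=2+e^{\kappa_j}$. At $W=2$ it is at most
\[
2+\rho-L\ln2\le2+3.6-3.06\ln2<3.48.
\]
At $W=2+e^{\kappa_j}>e$ it is at most $g(\kappa_j)$, where
\[
g(k)=2+e^k+0.54(1-k)-2.18\big(\ln(2+e^k)-1\big).
\]
We have $g''(k)=e^k\big(1-4.36/(2+e^k)^2\big)>0$. Moreover, $g(0)<3.33$ and $g(1)<3.517$. This proves \eqref{eq:F} and the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

Consider additive values first. If $B=0$, all values are zero, so we may scale to $B=1$. For every $\rho$ and $S$ we have $v(S)\le X(\rho)+\rho\,\ell(S)$. In the first alternative of Lemma~\ref{lem:price}, Corollary~\ref{cor:linear} gives
\[
\AD\le e\,(\varphi+\psi)(1/e)=(3-1/e)\,e^{1/e}<3.81.
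\]
In the second alternative it gives
\[
\AD\le X(\rho)+\frac{3\rho}{e}\le\frac3e\cdot3.52<3.89.
\]

Now let $f$ be XOS, and fix a set $S$ with $f(S)>0$. Apply Lemma~\ref{lem:price} to the items of $S$ with their supporting weights. The largest certificate of this additive instance is at most $\NA$. Writing $x=\ell(S)$, we conclude that $f(S)/\NA$ is at most $1+ex$, or at most $3.52-\rho+\rho x$ for some $\rho\in[e,3.52]$.

The latter expression is affine in $\rho$, and $3.52-e<1$. Therefore
\[
f(S)\le\NA\cdot\max\{1+ex,\ 3.52x\}\le e^{1+1/e}\,\NA\cdot\varphi(x).
\]
The last step uses $\varphi(x)\ge x$, the bound $e^{1+1/e}>3.52$, and the tangent inequality $\varphi(x)\ge e^{-1/e}(x+1/e)$. Proposition~\ref{prop:adaptive} now gives $\AD\le3e^{1/e}\,\NA$. \qed

\section{Conclusion and Future Directions}

We have shown that the adaptivity gap of risky stochastic knapsack tends to exactly $3$ for small items, for additive and XOS valuations alike. For arbitrary sizes and additive values, it lies between $3$ and $3.89$.

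The main remaining question is whether the additive gap is exactly $3$ for arbitrary sizes. Our estimate for a fixed set uses only the numbers $m_i$ and $\kappa_i$. It therefore gives no credit when one large realized size fits together with the other items, although such events matter once individual items carry a constant share of the value. A sharper analysis would probably have to count them. It would also be interesting to find the exact small-item gap for subadditive valuations, which exceeds $3$ by Proposition~\ref{prop:subadd}.

\begin{thebibliography}{99}
\bibitem{BT} Z.~Barak and I.~Talgam-Cohen. Stochastic knapsack: Semi-adaptivity gaps and improved approximation. arXiv:2602.24042, 2026.
\bibitem{BGK} A.~Bhalgat, A.~Goel, and S.~Khanna. Improved approximation results for stochastic knapsack problems. In \emph{SODA}, 2011.
\bibitem{DGV} B.~C. Dean, M.~X. Goemans, and J.~Vondr\'ak. Approximating the stochastic knapsack problem: The benefit of adaptivity. \emph{Mathematics of Operations Research}, 33(4), 2008.
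\bibitem{Feige} U.~Feige. On sums of independent random variables with unbounded variance and estimating the average degree in a graph. \emph{SIAM Journal on Computing}, 35(4), 2006.
\bibitem{FLX} H.~Fu, J.~Li, and P.~Xu. A PTAS for a class of stochastic dynamic programs. In \emph{ICALP}, 2018.
\bibitem{FHWYZZ} W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang, and Z.~Zhou. Sharp small-deviation inequalities for sums of independent nonnegative random variables. arXiv:2607.23980, 2026.
\bibitem{HN} Y.~Han and Z.~Nie. A sharp refinement of Samuels' inequality via cap moves. arXiv:2608.22816, 2026.
\bibitem{LV} A.~Levin and A.~Vainer. Adaptivity in the stochastic blackjack knapsack problem. \emph{Theoretical Computer Science}, 516, 2014.
\bibitem{Ling} Ling. Preprint proving Samuels' conjecture, 2026. Reference [Lin26] of \cite{HN}.
\bibitem{Ma} W.~Ma. Improvements and generalizations of stochastic knapsack and Markovian bandits approximation algorithms. \emph{Mathematics of Operations Research}, 43(3), 2018.
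\bibitem{NW} Z.~Nie and J.~Wei. On Feige's conjecture. arXiv:2607.24528, 2026.
\bibitem{Paulin} R.~Paulin. On some conjectures by Samuels and Feige. arXiv preprint, 2017.
\bibitem{Sam} S.~M. Samuels. On a Chebyshev-type inequality for sums of independent random variables. \emph{Annals of Mathematical Statistics}, 37(1), 1966.
\end{thebibliography}

\appendix

\section{Missing Proofs in Section~\ref{sec:warm}}\label{apx:warm}

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
Let $\delta=1-m$. Fix an index $j$ in the definition of $\Sam$, and put $\sigma=\sum_{i>j}a_i\le m$. The corresponding product is
\[
\Pi=\prod_{i>j}\Big(1-\frac{a_i}{\delta+\sigma}\Big)\ge\frac{\delta}{\delta+\sigma}\ge1-m.
\]
This proves (i). If $m\le M$, Bernoulli's inequality gives $1-m\ge(1-M)^{m/M}$, and (ii) and (iii) follow. Assume from now on that $m>M$.

Let $d=\delta/M$, and for $r\ge1$ define
\[
h(r)=r\ln\frac{d+r}{d+r-1}.
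\]
If $\sigma\le M$, then $\Pi\ge\delta/(\delta+M)=e^{-h(1)}$. If $\sigma>M$, concavity of $y\mapsto\ln(1-y/(\delta+\sigma))$ on $[0,M]$ gives
\[
\Pi\ge\Big(1-\frac M{\delta+\sigma}\Big)^{\sigma/M}=e^{-h(\sigma/M)}.
\]
It remains to maximize $h$ on $[1,m/M]$. With $u=d+r$,
\[
h''(r)=\frac{(1-2d)u+d}{u^2(u-1)^2},\qquad \lim_{r\to\infty}h'(r)=0.
\]
If $d\le1/2$, then $h$ is convex. If $d>1/2$, then $h$ is convex on an initial, possibly empty, interval and concave afterwards. On the concave part, $h'$ decreases to $0$ and is therefore positive. In either case $h'$ never changes sign from positive to negative, so the maximum is at an endpoint. The two endpoints give
\[
e^{-h(1)}=\frac{1-m}{1-m+M},\qquad e^{-h(m/M)}=(1-M)^{m/M},
\]
which proves (ii).

Finally, suppose $m\le1-M$, so that $d\ge1$. Since $u\ge d+1$, the numerator of $h''$ is at most $1-2d^2<0$. Thus $h$ is concave and increasing, and its maximum is at $m/M$. This proves (iii).
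\end{proof}

\section{Missing Proofs in Section~\ref{sec:small}}\label{apx:small}

Both lower bounds use the following items.

\begin{example}\label{ex:hard}
Fix integers $K\ge n\ge3$, and let $p=1/n$. For a small $\eta>0$, put $b_j=\eta2^j$ and $\beta_j=b_1+\dots+b_j$, with $\beta_0=0$. Then $b_j>\beta_{j-1}$, and we choose $\eta$ so that $\beta_K<1/2$.
\begin{itemize}
\item There are $K$ \emph{filling items}. Item $j$ has size $1-\beta_{j-1}$ with probability $p$, and size $b_j$ otherwise.
\item There are $n$ \emph{gambling items}. Each has size $2$ with probability $p$, and size $0$ otherwise.
\end{itemize}
We say that an item \emph{jumps} when it takes its larger size. Every item has $\mu_i\le p+\beta_K$. If $p<\eps$, the instance is therefore $\eps$-small for sufficiently small $\eta$.
\end{example}

A set overflows if one of its gambling items jumps. It also overflows if a filling item $j$ jumps and the set contains a later filling item, because either size of the later item exceeds $\beta_{j-1}$. So the set can fit only if no item jumps, except possibly its last filling item. Hence every nonempty $T$ satisfies
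\begin{equation}\label{eq:hard}
\Pr[s(T)\le1]\le(1-p)^{|T|-1}.
\end{equation}
In contrast, a policy that inserts filling items in order until the first jump never overflows. If that jump occurs, the total size is exactly $1$.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Take $n=\lfloor1/\eps\rfloor+1$ and $f(S)=|S|$ in Example~\ref{ex:hard}. By \eqref{eq:hard},
\[
\NA\le\max_{k\ge1}k(1-p)^{k-1}=n(1-p)^{n-1}.
\]
Consider the policy that inserts filling items until the first jump, say at item $j$, and then adds $n-j$ gambling items if $j<n$. Its expected payoff is at least
\[
\sum_{j=1}^{n-1}p(1-p)^{j-1}\cdot n(1-p)^{n-j}+\sum_{j=n}^{K}j\,p(1-p)^{j-1}.
\]
The first sum equals $(n-1)(1-p)^{n-1}$. As $K\to\infty$, the second tends to $(2n-1)(1-p)^{n-1}$. The resulting lower bound on $\AD/\NA$ tends to $3-2/n>3-2\eps$, so a large enough $K$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subadd}]
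Define
\[
G(x)=\min_{r\in\{1,2,\dots\}}re^{x/r},\qquad x\ge0.
\]
This function is continuous and increasing. It is subadditive because $(r,x)\mapsto re^{x/r}$ is convex and positively homogeneous. Use only the filling items of Example~\ref{ex:hard}, and let $f(S)=G(p|S|)$ for $S\ne\emptyset$. Since $G(pk)\le e^{pk}\le(1-p)^{-k}$, inequality \eqref{eq:hard} gives $\NA\le1/(1-p)$.

Insert the items in order until the first jump. As $K\to\infty$, the expected payoff tends to $\E[G(pJ)]$, where $J\ge1$ is geometric with parameter $p$. As $p\to0$, the variable $pJ$ converges in distribution to a standard exponential variable.

We have $G(x)=e^x$ for $x\le2\ln2$, and $G(x)\ge ex$ for all $x$. By Fatou's lemma,
\[
\liminf_{p\to0}\E[G(pJ)]\ge2\ln2+\int_{2\ln2}^\infty ex\,e^{-x}\,dx
=2\ln2+\frac e4(1+2\ln2)>3.0079.
\]
Choosing $n$ large, then $K$ large, and then $\eta$ small completes the proof.
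\end{proof}

\end{document}
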